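\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,tikz}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\kelly}{kelly}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\dn}[1]{{\downarrow}#1}
\newcommand{\nest}{\sqsubset}
\let\le\leqslant
\let\ge\geqslant

\title[A short proof for planar posets]{A short proof of the linear dimension bound\\ for posets with planar diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blake, Hodor, Micek, Seweryn, and Trotter proved that a poset $P$ with a planar diagram satisfies $\dim(P)\le 96\se(P)+672$, where $\se(P)$ is the largest order of a standard example in $P$. Their argument also finds a Kelly subposet, and it gives a constant-factor approximation algorithm for dimension. We give a short, self-contained proof of all these statements, with a slightly smaller additive constant. We first reduce to the case in which the lowest element of the diagram is less than the second element of every pair to be reversed. That case is settled with a single nesting order on incomparable pairs.
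\end{abstract}

\maketitle

\section{Introduction}

All posets considered here are finite. The \emph{dimension} $\dim(P)$ of a poset $P$ is the smallest $d\ge1$ for which $P$ embeds into $\mathbb R^d$ ordered coordinatewise. A \emph{diagram} of $P$ represents the elements by points of the plane and each cover relation $x<y$ by a curve rising from $x$ to $y$. It is \emph{planar} if these curves meet only in common endpoints.

Computing dimension is \textsf{NP}-hard, as shown by Yannakakis~\cite{Y82}. Blake, Hodor, Micek, Seweryn, and Trotter~\cite{PD2} recently proved that it can be approximated within a constant factor when a planar diagram is given. The purpose of this paper is to give a simpler proof of their results. Theorems~\ref{thm:approx} and~\ref{thm:bound} are theirs, except that the additive constant in~\cite{PD2} is $672$.

\begin{theorem}\label{thm:approx}
Given a poset $P$ and a planar diagram of $P$, one can compute in polynomial time an embedding of $P$ into $\mathbb R^d$ with $d\le 96\dim(P)+646$.
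\end{theorem}

Behind the algorithm stands a structural statement. The \emph{standard example} of order $n\ge2$ has elements $a_1,\dots,a_n,b_1,\dots,b_n$, and its only strict relations are $a_i<b_j$ for $i\ne j$. Its dimension is $n$, as observed by Dushnik and Miller~\cite{DM41}. Kelly~\cite{K81} showed that every standard example is a subposet of a poset with a planar diagram. It is convenient to describe his construction by sets. For $n\ge3$, let
\begin{align*}
a_i&=\{i\}\quad(1\le i\le n), & b_i&=\{0,\dots,n+1\}\setminus\{i\}\quad(1\le i\le n),\\
u_i&=\{i,\dots,n+1\}\quad(2\le i\le n), & v_i&=\{0,\dots,i\}\quad(1\le i\le n-1).
\end{align*}
We call this family, ordered by inclusion, the \emph{extended Kelly poset} of order $n$. Complementation shows that it is self-dual. Deleting $u_n$ and $v_1$ leaves the \emph{Kelly poset} of order $n$, which has $4n-4$ elements. Let $\se(P)$ and $\kelly(P)$ be the largest orders of a standard example and of a Kelly poset occurring as induced subposets of $P$, with value $1$ if there is none. Thus $\kelly(P)\le\se(P)\le\dim(P)$.

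Whether $\dim(P)$ is bounded in terms of $\se(P)$ for posets with planar diagrams was open for about forty years. The five authors named above settled this in~\cite{PD1}, with a bound $\mathcal O(\se(P)^8)$ that holds whenever the cover graph is planar. For planar diagrams they then obtained a linear bound~\cite{PD2}.

\begin{theorem}\label{thm:bound}
If a poset $P$ has a planar diagram, then
\[\dim(P)\le 96\kelly(P)+646\le 96\se(P)+646.\]
\end{theorem}

Earlier results bound dimension in terms of height. Streib and Trotter~\cite{ST14} gave such a bound for planar cover graphs, and Joret, Micek, and Wiechert~\cite{JMW17} gave a linear one for planar diagrams.

We reuse several ideas from these papers, and we prove everything that we need about them. Unfolding comes from~\cite{ST14}. From~\cite{JMW17} we take the plan of unfolding three times and then forming four classes of pairs, the distinction between left and right pairs, and the use of nested structures. The first step in the proof of Lemma~\ref{lem:cycle} is a simple case of their wall argument. From~\cite{PD2} we take the use of six branches of unfoldings instead of eight, the passage to the closure of a set of pairs, and, most importantly, the coloring scheme. There, pairs are colored by a weighted nesting depth modulo $2n+7$, and a large jump in depth produces a Kelly poset.

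The simplification has two sources. First, our reduction ends with the common lower bound drawn \emph{lowest}, and not merely on the exterior face. It uses one linear order on edges in place of the zig-zag trees and regions of~\cite{PD2}. Second, we define nesting only for what we call \emph{twisted} pairs. For these it has a one-line definition that involves no choice of paths, and the pairs to be colored inherit their depth from them. As a result, we do not need leftmost and rightmost paths, the orders derived from them, bottom elements, regions bounded by four paths, or the two auxiliary graphs of~\cite{PD2}.

\section{Outline of the paper}

Let $\Inc(P)$ be the set of ordered incomparable pairs of $P$. A set $I\subseteq\Inc(P)$ is \emph{reversible} if some linear extension of $P$ puts $b$ before $a$ for all $(a,b)\in I$. Let $\dim(I)$ be the least $d\ge1$ such that $d$ reversible sets cover $I$. The linear extensions given by a covering of $\Inc(P)$ are the coordinates of an embedding, and $\dim(P)=\dim(\Inc(P))$.

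The \emph{closure} $\overline I$ consists of all $(a,b)\in\Inc(P)$ such that $a$ is the first element of some pair of $I$ and $b$ is the second element of some pair of $I$. A copy of the (extended) Kelly poset is \emph{based on} a set of pairs if that set contains all the pairs $(a_i,b_i)$. We prove the main technical theorem of~\cite{PD2}, where the bound is $96n+576$.

\begin{theorem}\label{thm:main}
Given an integer $n\ge3$, a poset $P$ with a planar diagram, and $I\subseteq\Inc(P)$, one can find in polynomial time either a Kelly subposet of order $n$ based on $\overline I$, or a covering of $I$ by at most $96n+454$ reversible sets.
\end{theorem}

To obtain Theorems~\ref{thm:approx} and~\ref{thm:bound}, run this algorithm with $I=\Inc(P)$ for $n=3,4,\dots$ until it returns a covering. This happens for some $n\le\max\{3,\kelly(P)+1\}\le\kelly(P)+2$.

A \emph{grounded instance} $(P,I)$ consists of a poset $P$ with a planar diagram and a set $I\subseteq\Inc(P)$ such that the lowest element $x_0$ of the diagram satisfies $x_0\le b$ for all $(a,b)\in I$. The proof of Theorem~\ref{thm:main} splits into two lemmas.

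\begin{lemma}\label{lem:reduction}
Given a poset $P$ with a planar diagram and $I\subseteq\Inc(P)$, one can compute in polynomial time a list of grounded instances $(P',I')$ with the following properties.
\begin{enumerate}
\item Either $P'-x_0$ is a subposet of $P$ and $I'\subseteq I$, or $P'-x_0$ is a subposet of the dual of $P$ and $I'\subseteq\{(b,a):(a,b)\in I\}$.
\item From coverings of all the sets $I'$ by at most $d$ reversible sets each, where $d\ge1$, one can compute in polynomial time a covering of $I$ by at most $24d+22$ reversible sets.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:grounded}
Given an integer $n\ge3$ and a grounded instance $(P,I)$, one can find in polynomial time either an extended Kelly subposet of order $n$ based on $\overline I$, or a covering of $I$ by at most $4n+18$ reversible sets.
\end{lemma}

A subposet returned by Lemma~\ref{lem:grounded} avoids $x_0$, since its minimal elements are first elements of pairs and $x_0$ is not. As the extended Kelly poset is self-dual and $24(4n+18)+22=96n+454$, the two lemmas give Theorem~\ref{thm:main}.

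Lemma~\ref{lem:reduction} is proved in Section~\ref{sec:reduction}. Section~\ref{sec:twisted} introduces twisted pairs and their nesting order. In Section~\ref{sec:proof} we prove Lemma~\ref{lem:grounded}. A rising path that leaves many nested pairs gives a Kelly poset. If there is no such path, then every strict alternating cycle that remains to be broken contains two pairs whose depths differ by at least $1$ and at most $2n+6$.

\section{Preliminaries}

\subsection{Posets and dimension}
A subposet $Q$ of $P$ is \emph{convex} if $u\le v\le w$ with $u,w\in Q$ implies $v\in Q$. Its cover graph is then an induced subgraph of that of $P$, so it inherits a diagram. Connectivity and components always refer to the cover graph. A \emph{downset} is a set closed under passing to smaller elements, and an \emph{upset} is defined dually.

Draw an \emph{arc} from a pair $(a,b)$ to a pair $(a',b')$ whenever $a\le b'$. Trotter and Moore~\cite{TM77} observed that $I$ is reversible if and only if the arcs within $I$ form no directed cycle. A reversing extension is then found by topological sorting. A shortest directed cycle $(a_1,b_1),\dots,(a_k,b_k)$ is a \emph{strict alternating cycle}: it has $k\ge2$, and $a_i\le b_j$ holds exactly when $j\equiv i+1\pmod k$.

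\begin{proposition}\label{prop:sort}
Let $I\subseteq\Inc(P)$.
\begin{enumerate}
\item If $g\colon I\to\mathbb R$ does not decrease along any arc within $I$, then $\dim(I)=\max_t\dim(g^{-1}(t))$.
\item If $Q$ is a nonempty convex subposet and $I\subseteq\Inc(Q)$, then $\dim(I)\le 2+\max_C\dim(I\cap\Inc(C))$, where $C$ ranges over the components of $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), each directed cycle lies in one fiber of $g$. So we may unite, for each $i$, the $i$th sets of the coverings of all fibers. For (ii), number the components and let $g(a,b)$ be the number of the component of $b$. Among the pairs with $a$ in a later component than $b$, the value of $g$ strictly increases along arcs. Hence these pairs form a reversible set, and so do those with $a$ in an earlier component. Part (i) applies to the rest.
\end{proof}

\subsection{Diagrams}
As in~\cite{PD2}, edges are polygonal curves. After a small shear, the elements have distinct heights. The words \emph{lower} and \emph{higher} always refer to the plane and never to the order. For the algorithms, coordinates are rational. The input may also be just the combinatorial embedding of a planar diagram: from an embedding of an acyclic digraph that is realized by some upward planar drawing, a polygonal upward planar drawing can be computed in polynomial time~\cite{BDLM94,DT88}.

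A \emph{path} always means a rising path in the diagram, regarded as a curve. For an element $v$, let $\up v$ be the union of all paths starting at $v$, and let $\dn v$ be the union of all paths ending at $v$. Two paths that meet share an element. Hence $\up u$ meets $\dn v$ if and only if $u\le v$.

A set $X$ \emph{passes left of} a point $p$ if $X$ has a point at the height of $p$ and strictly to the left of $p$. It \emph{passes weakly left of} $p$ if it passes left of $p$ or contains $p$. We say that $X$ \emph{is left of} a set $Y$ if on each horizontal line all points of $X$ are strictly to the left of all points of $Y$. The same terms are used with ``right''. The following consequence of the intermediate value theorem is used without mention.
\begin{quote}
If two paths are disjoint and the first passes left of some point of the second, then the first is left of the second.
\end{quote}
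In particular, a path that avoids $\up v$ and passes left of $v$ is left of $\up v$.

\section{Reduction to a grounded instance: unfolding}\label{sec:reduction}

Fix $P$ with a planar diagram. Let $Q$ be a connected convex subposet, let $z\in Q$, and let $I\subseteq\Inc(Q)$. A triple $(K,Q',I')$ is a \emph{down-piece} of $(Q,I)$ with \emph{root} $z$ if
\begin{enumerate}[label=\textup{(u\arabic*)}]
\item $K$ is a connected downset of $Q$ containing $z$, $Q'$ is a component of $Q-K$, and $I'\subseteq I\cap\Inc(Q')$;
\item\label{u2} for every $(a,b)\in I'$, some $x\in K$ satisfies $x\le b$;
\item\label{u3} for every $x\in K$, some connected set $Y\subseteq K$ contains $x$ and $z$ and has the following property: if $w\in Y$ is less than an element of $Q'$, then $x\le w$.
\end{enumerate}
An \emph{up-piece} is defined dually, with the order reversed and the roles of $a$ and $b$ exchanged.

\begin{proposition}\label{prop:unfold}
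Let $z$ be the lowest element of $Q$. There is a family of pieces of $(Q,I)$ with root $z$ and with pairwise disjoint nonempty sets $I'$ such that $\dim(I)\le d^-+d^++4$ whenever $d^-\ge1$ bounds $\dim(I')$ for its down-pieces and $d^+\ge1$ does so for its up-pieces.
\end{proposition}

\begin{proof}
Let $K_0=\{z\}$. For $i\ge1$, let $K_i$ be the upset of $Q$ generated by $K_{i-1}$ if $i$ is odd, and the downset generated by $K_{i-1}$ if $i$ is even. These sets are connected and exhaust $Q$. Let $\lambda(v)$ be the least $i$ with $v\in K_i$.

For even $i$, the set $K_i$ satisfies~\ref{u3} with every component $Q'$ of $Q-K_i$. This is trivial for $i=0$. Otherwise let $Y$ consist of $K_{i-1}$ and a path from $x$ to $K_{i-1}$, and note that no element of the upset $K_{i-1}$ is less than an element of $Q'$. The dual statement holds for odd $i$.

Let $I^-$ consist of the pairs $(a,b)\in I$ for which $\lambda(b)<\lambda(a)$, or $\lambda(b)=\lambda(a)$ is odd. For such a pair, let $i$ be the even number in $\{\lambda(b)-1,\lambda(b)\}$. Then $a$ is outside the downset $K_i$, and so is every $b'\ge a$. Hence $\lambda(b)$ does not decrease along arcs within $I^-$, and it strictly increases if it is even. So the fibers with even $\lambda(b)$ are reversible. The fiber with $\lambda(b)=i+1$ odd lies in $\Inc(Q-K_i)$, and its restrictions to the components of $Q-K_i$ give down-pieces with $K=K_i$. Proposition~\ref{prop:sort} yields $\dim(I^-)\le d^-+2$.

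Every other pair has $\lambda(a)<\lambda(b)$, or $\lambda(a)=\lambda(b)$ even. The dual argument covers these pairs with $d^++2$ reversible sets. Here the fiber $\lambda(a)=0$ needs no piece, since all its pairs have $a=z$ and it contains no arc.
\end{proof}

A \emph{port} of $Q$ is an edge of the diagram of $P$ whose upper end, its \emph{head}, belongs to $Q$ and whose other points lie in the open exterior face of $Q$. For a port $e$, we write $e\le b$ if its head is at most $b$. A set of pairs \emph{has a common port} if some port $e$ satisfies $e\le b$ for all its pairs $(a,b)$.

\begin{proposition}\label{prop:ports}
Let $(K,Q',I')$ be a down-piece of $(Q,I)$ whose root $z$ lies on the boundary of the exterior face of $Q$. Suppose that for every $(a,b)\in I'$ some port $e$ of $Q$ satisfies $e\le b$. Then $I'$ can be partitioned into sets $J$, each with a common port, so that $\dim(I')\le4\max_J\dim(J)$.
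\end{proposition}

\begin{proof}
Add the ports to the drawing of $Q$, each shortened to a pendant edge at its head. Put a new vertex $s$ in the exterior face, and join it without crossings to $z$ and to the free ends of the ports. Let $\prec$ be the clockwise order of the ports around $s$, starting after the edge $sz$. Then:
\begin{itemize}
\item[$(*)$] Let $e'\prec e\prec e''$. A connected set $X\subseteq Q$ containing the heads of $e'$ and $e''$ meets every connected set $Y\subseteq Q$ containing $z$ and the head of $e$.
\end{itemize}
Indeed, otherwise we would obtain two closed curves that cross at $s$ and meet nowhere else.

In the rest of the proof, $b,b',b''$ denote second elements of pairs in $I'$. Call $b$ \emph{free} if no port $e\le b$ has its head in $K$. For a free $b$, let $\varphi(b)$ and $\psi(b)$ be the first and the last port $e$ with $e\le b$. We claim that if $(a,b)\in I'$ and $b$ is free, then one of the following holds:
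\begin{enumerate}[label=(\alph*)]
\item $\varphi(b)\preceq\varphi(b')$ for all free $b'\ge a$;
\item $\psi(b'')\preceq\psi(b)$ for all free $b''\ge a$.
\end{enumerate}
Suppose that $b'$ violates (a) and $b''$ violates (b). Let $X$ consist of paths from $a$ to $b'$ and to $b''$, a path from the head of $\varphi(b')$ to $b'$, and a path from the head of $\psi(b'')$ to $b''$. Let $Y=K\cup\{w\in Q:w\le b\}$, which is connected by~\ref{u2}. The set $Y$ is a downset of $Q$, and the four paths start outside it. So $X\cap Y=\emptyset$, which contradicts $(*)$ for $\varphi(b')\prec\varphi(b)\prec\psi(b'')$.

Split the pairs with free $b$ into a class satisfying (a) and a class satisfying (b). By Proposition~\ref{prop:sort}(i), the first class reduces to the fibers of $\varphi$ and the second to the fibers of $\psi$. Each fiber has a common port.

It remains to split the other pairs into two sets with common ports. From now on, consider only ports with heads in $K$. For a non-free $b$, let $\mu(b)$ be the last such port $e$ with $e\le b$. Choose a non-free $b'$ with $e'=\mu(b')$ as early as possible. If $e'$ is the last port, then $e'\le b$ for all non-free $b$. Otherwise let $e$ be the next port after $e'$. We show that every non-free $b''$ satisfies $e'\le b''$ or $e\le b''$. We may assume that $e\prec e''=\mu(b'')$. Let $X$ consist of $Q'$, a path from the head of $e'$ to $b'$, and a path from the head of $e''$ to $b''$. Let $Y$ be given by~\ref{u3} for the head of $e$. By $(*)$ there is $w\in X\cap Y$. Since $w\notin Q'$, we have $w\le b'$ or $w\le b''$, and hence $e\le w$. As $e\le b'$ would contradict $\mu(b')=e'$, we conclude that $e\le b''$.
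\end{proof}

\begin{proposition}\label{prop:ground}
Suppose that $J\subseteq\Inc(Q)$ has a common port. Then there is a grounded instance $(P',J')$ such that $P'-x_0$ is a subposet of $Q$, $J'\subseteq J$, and every directed cycle in $J$ lies in $J'$. In particular, $\dim(J)=\dim(J')$.
\end{proposition}

\begin{proof}
Let $e$ be the port and let $x$ be its head. Let $U=\{w\in Q:x\le w\}$, let $Q^*$ be the downset of $Q$ generated by $U$, and let $J'=J\cap\Inc(Q^*)$. No arc within $J$ leaves a pair of $J\setminus J'$. So it suffices to extend the diagram of $Q^*$ by an edge $x_0x$ with a new lowest element $x_0$.

Pick an interior point $p$ of $e$, and consider the points of the diagram of $Q^*$ that are not higher than $p$. From each of them one can rise to $U$ within this diagram. Color the point \emph{left} if one can do so passing left of $p$, and \emph{right} if one can do so passing right of $p$. No point has both colors. Otherwise, the two rising curves and the paths from $x$ to their ends would form a closed curve in the diagram of $Q$ that crosses the horizontal line through $p$ exactly once on each side of $p$. Such a curve winds around $p$, whereas $p$ is in the exterior face of $Q$.

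Consequently, the color is constant along each edge. Moreover, on each horizontal line the left points precede the right points, since otherwise two of the rising curves would meet in a point with both colors. On each horizontal line lower than $p$ through an element or a bend, choose a point off the diagram of $Q^*$ with all left points to its left and all right points to its right. Joining these points consecutively, starting from $p$, gives a descending curve that avoids the diagram of $Q^*$. Prolong it downwards to a point $x_0$. Together with the part of $e$ from $p$ to $x$, it is the required edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
For each component $Q_0$ of $P$, start with $I_0=I\cap\Inc(Q_0)$. In step $t=1,2,\dots$, apply Proposition~\ref{prop:unfold} to $(Q_{t-1},I_{t-1})$ and branch on the resulting pieces $(K^t,Q_t,I_t)$. Stop a branch as soon as its piece in step $t$ has the same type, down or up, as its piece in an earlier step $s$. This happens for $t=2$ or $t=3$.

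Consider a stopped branch. Passing to the dual and rotating the diagram by $180^\circ$ if necessary, assume that both pieces are down-pieces. In either case the root of $K^s$ is the lowest or the highest element of $Q_{s-1}$. As $K^s$ is connected and disjoint from $Q_{t-1}$, it lies in the exterior face of $Q_{t-1}$. For $(a,b)\in I_t\subseteq I_s$, there is a path from $K^s$ to $b$ by~\ref{u2}. Its first edge entering $Q_{t-1}$ is a port $e$ of $Q_{t-1}$ with $e\le b$. The root of $K^t$ is the lowest or the highest element of $Q_{t-1}$. Hence Propositions~\ref{prop:ports} and~\ref{prop:ground} apply with $Q=Q_{t-1}$. We put the grounded instances that they give on our list.

If all listed instances have coverings of size at most $d$, then $\dim(I_t)\le4d$ at the end of each branch. Now apply Proposition~\ref{prop:unfold} backwards. A branch that continues after step~$2$ has $\dim(I_2)\le8d+4$. In step~$2$ only one type of piece continues, so $\dim(I_1)\le4d+(8d+4)+4=12d+8$. Thus $\dim(I_0)\le24d+20$, and $\dim(I)\le24d+22$ by Proposition~\ref{prop:sort}(ii).

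The sets of pairs in different branches are disjoint, so there are polynomially many branches and instances. They are found by graph searches and by tracing exterior faces, and the coverings are combined by taking unions. All this takes polynomial time.
\end{proof}

\section{Twisted pairs in a planar diagram}\label{sec:twisted}

For the rest of the paper, fix a grounded instance $(P,I)$ with lowest element $x_0$. A pair $(c,d)\in\overline I$ is a \emph{right pair} if $\up c$ passes right of $d$. \emph{Left pairs} are defined symmetrically. For a right pair, $c$ is lower than $d$, and $\up c$ is disjoint from $\dn d$.

\begin{proposition}\label{prop:sides}
Let $(c,d)$ be a right pair.
\begin{enumerate}
\item Every path that ends at $d$ and starts no higher than $c$ is left of $\up c$.
\item Every path that starts at $c$ and ends no lower than $d$ is right of $\dn d$.
\end{enumerate}
Paths of both kinds exist.
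\end{proposition}

\begin{proof}
Some path $E$ from $c$ passes right of $d$. A path as in (i) avoids $\up c$, so it is left of $E$. Hence it passes left of $c$, and (i) follows. A path from $x_0$ to $d$ is of this kind. Therefore a path as in (ii) passes right of $d$. As it avoids $\dn d$, it is right of $\dn d$.
\end{proof}

The central definition records where $\up c$ and $\dn d$ appear in the opposite order; see Figure~\ref{fig:twist}. For a right pair $y=(c,d)$, let
\[T(y)=\{p\in\mathbb R^2:\ \up c\text{ passes weakly left of }p\text{ and }\dn d\text{ passes weakly right of }p\}.\]
We call $y$ \emph{twisted} if $T(y)\ne\emptyset$. For twisted pairs $y=(c,d)$ and $y'$, we write
\[y\nest y'\quad\text{if}\quad c,d\in T(y').\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.72]
\fill[gray!25] (1,1.5) rectangle (3,3);
\draw[thick] (1,3)--(1,1)--(2,0)--(4,1)--(4,4.8);
\draw[thick,dashed] (0,-.6)--(0,3.5)--(2,4.3)--(3,3.5)--(3,1.5);
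\fill (2,0) circle (2.5pt) node[below]{$c$};
\fill (2,4.3) circle (2.5pt) node[above]{$d$};
\fill (0,-.6) circle (2.5pt) node[left]{$x_0$};
\fill (1,3) circle (2.5pt);
\fill (3,1.5) circle (2.5pt);
\fill (4,4.8) circle (2.5pt);
\node at (2,2.25) {$T(y)$};
\end{tikzpicture}
\caption{A twisted pair $y=(c,d)$, with $\up c$ solid and $\dn d$ dashed.}\label{fig:twist}
\end{figure}

\begin{proposition}\label{prop:T}
Let $y=(c,d)$ be a twisted pair. All points of $T(y)$ are higher than $c$ and lower than $d$. For an element $v\in T(y)$, the following hold.
\begin{enumerate}
\item If $x_0\le v$, then $c\le v$.
\item If $v\le d$, then $\dn v\subseteq T(y)$.
\item If $v\not\le d$, then each point of $\up v$ is lower than $d$, and $\dn d$ passes right of it. Moreover, each path that ends at $d$ and starts lower than $c$ is left of $\up v$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sides}, at the heights of $c$ and of $d$ all points of $\dn d$ are to the left of all points of $\up c$. This gives the first assertion. Now choose a path $L$ from $c$ passing weakly left of $v$, a path $R$ to $d$ passing weakly right of $v$, and a path $E$ from $c$ passing right of $d$. Since $E$ is right of $\dn d$, it passes right of $v$.

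(i) If a path from $x_0$ to $v$ avoided $\up c$, then it would be right of $L$ and left of $E$. This is impossible at the height of $c$.

(ii) A path $S$ ending at $v$ lies in $\dn d$. So it avoids $\up c$, and again it is right of $L$ and left of $E$. Hence it starts higher than $c$, and $L$ passes left of each of its points. Thus $S\subseteq T(y)$.

(iii) A path $W$ to $d$ that starts lower than $c$ is left of $L$, so it passes left of $v$. A path from $v$ avoids $\dn d$, so it stays strictly between $W$ and $R$. Therefore it cannot reach the height of $d$.
\end{proof}

\begin{proposition}\label{prop:nest}
Let $y=(c,d)\nest y'=(c',d')$. Then $c'\le d$, and every path $L$ from $c'$ to $d$ is left of $\up c$. If a point $p$ is higher than $c$, $L$ passes left of $p$, and $\dn d$ passes weakly right of $p$, then $p\in T(y')$. In particular, $T(y)\subseteq T(y')$, and $\nest$ is a strict partial order.
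\end{proposition}

\begin{proof}
By Proposition~\ref{prop:T}, we have $c'\le d$, the element $c'$ is lower than $c$, and $d'$ is higher than $d$. Proposition~\ref{prop:sides}(i) shows that $L$ is left of $\up c$. Take a path $R$ to $d'$ passing weakly right of $c$. It avoids $L$, as $c'\not\le d'$. So it is right of $L$, and it passes right of $d$.

Let $D$ be a path to $d$ passing weakly right of $p$. Either $R$ also passes weakly right of $p$, or $R$ meets $D$ at a point higher than $p$. In both cases $\dn d'$ passes weakly right of $p$. Since $L\subseteq\up c'$, we get $p\in T(y')$. This applies to every $p\in T(y)$, so $\nest$ is transitive. The heights show that it is irreflexive.
\end{proof}

The next statement is the reason for working with twisted pairs: a path that confines the first element of such a pair also confines the second.

\begin{proposition}\label{prop:pull}
Let $(v,q)$ be a twisted pair. Let $L$ be a path from an element $c$ that passes left of $v$, avoids $\up v$, and ends no lower than $q$. Then $\up c$ passes weakly left of $q$.
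\end{proposition}

\begin{proof}
Some path $R$ to $q$ passes right of a point of $\up v$, and hence of a point of $L$. If $R$ meets $L$, then $q\in\up c$. Otherwise $R$ is right of $L$, so $L$ passes left of $q$.
\end{proof}

\begin{proposition}\label{prop:cross}
Let $(c,d)\nest(c',d')\nest(c'',d'')$, and let $v\in T(c,d)$ be an element.
\begin{enumerate}
\item Every path $V$ from $v$ to $d''$ meets every path $R$ from $c$ to $d'$.
\item If $c'\le d''$, then every path $S$ from $c''$ to $v$ meets every path $L$ from $c'$ to $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:sides} and the fact that $v\in T(c',d')$ as well.

(i) The path $R$ is right of $\dn d$, so it passes right of $v$. There is a path from $c''$ to $d'$. It is left of $\up c'$, so it passes left of $v$, and it avoids $V$ because $c''\not\le d''$. Hence $V$ passes right of $d'$. Each of $V$ and $R$ thus passes right of a point of the other, so they meet.

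(ii) The path $L$ is left of $\up c$, so it passes left of $v$. A path from $c'$ to $d''$ is right of $\dn d'$, so it passes right of $v$, and it avoids $S$. Hence $S$ passes left of $c'$, and $S$ meets $L$.
\end{proof}

\section{The proof}\label{sec:proof}

We now prove Lemma~\ref{lem:grounded}. Fix $n\ge3$. A relation $(c,d)\nest(c',d')$ is \emph{tight} if $c\le d'$. A \emph{nest} is a sequence $y_0\nest\dots\nest y_m$ of twisted pairs with $m\ge0$, and we always write $y_i=(c_i,d_i)$. An index $i<m$ is \emph{tight} if $y_i\nest y_{i+1}$ is tight. The \emph{weight} of a nest is the number of its tight indices. Let
\[\ell(y)=\text{the largest weight of a nest starting with }y.\]
A \emph{breach} is a nest $y_0\nest\dots\nest y_m$ of weight at least $n+1$ together with an element $v\in T(y_0)$ such that $v\le d_m$.

\subsection{Kelly posets}

\begin{lemma}\label{lem:kelly}
If there is a breach, then $P$ has an extended Kelly subposet of order $n$ based on $\overline I$.
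\end{lemma}

\begin{proof}
Let $i$ be a tight index of the breach. Then $c_i\le d_m$. This is clear for $i=m-1$, and otherwise a path from $c_i$ to $d_{i+1}$ meets a path from $v$ to $d_m$ by Proposition~\ref{prop:cross}(i). For $i<j<m$, we have $c_i\in T(y_j)$, and $d_m\in\up c_i$ is higher than $d_j$. So $c_i\le d_j$ by Proposition~\ref{prop:T}(iii). Also, $c_j\le d_i$ for all $j>i$ by Proposition~\ref{prop:nest}. Keep $n+1$ tight indices and the index $m$, and renumber. We obtain a nest $y_0\nest\dots\nest y_{n+1}$ in which $c_i\le d_j$ if and only if $i\ne j$.

Fix a path $V$ from $c_0$ to $d_{n+1}$ and a path $S$ from $c_{n+1}$ to $d_0$. Since $c_0,d_0\in T(y_i)$ for all $i\ge1$, Proposition~\ref{prop:cross} gives elements $v_i\in V$ and $u_i\in S$ with
\[c_i\le v_i\le d_{i+1}\quad(1\le i\le n-1),\qquad c_i\le u_i\le d_{i-1}\quad(2\le i\le n).\]
The elements of a path are pairwise comparable, and $c_j\not\le d_j$ for all $j$. Hence $v_1<\dots<v_{n-1}$ and $u_n<\dots<u_2$. It follows that $c_j\le v_i\le d_k$ for $j\le i<k$, and $c_j\le u_i\le d_k$ for $k<i\le j$.

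Consider the map $w\mapsto\{j\in\{0,\dots,n+1\}:c_j\le w\}$ on the elements $c_1,\dots,c_n,d_1,\dots,d_n$ and all $u_i$ and $v_i$. By the above, it is an order-preserving bijection onto the sets defining the extended Kelly poset. Every inclusion between these sets corresponds to a relation that we have just established. So the map is an isomorphism.
\end{proof}

\subsection{Depth}

Without a breach, $\ell$ changes slowly. We show this in two steps.

\begin{lemma}\label{lem:inside}
Suppose that there is no breach. If $y$ and $(v,q)$ are twisted pairs and $v\in T(y)$, then $\ell(v,q)\ge\ell(y)-(n+2)$.
\end{lemma}

\begin{proof}
We may assume that $\ell(y)>n+2$. Take a nest $y=y_0\nest\dots\nest y_m$ of weight $\ell(y)$, and choose $j$ so that $y_0\nest\dots\nest y_j$ has weight $n+1$. Then $j<m$, $v\in T(y_j)$, and $v\not\le d_j$. Let $L$ be a path from $c_{j+1}$ to $d_j$. By Propositions~\ref{prop:T}(iii) and~\ref{prop:nest}, the set $\up v$ is lower than $d_j$, is right of $L$, and is contained in $T(y_{j+1})$.

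As $\up v$ passes right of $q$, it follows that $\dn d_{j+1}$ passes right of $q$ and that $L$ ends higher than $q$. By Proposition~\ref{prop:pull}, $\up c_{j+1}$ passes weakly left of $q$. Hence $(v,q)\nest y_{j+1}$, and $\ell(v,q)\ge\ell(y_{j+1})\ge\ell(y)-(n+2)$.
\end{proof}

\begin{lemma}\label{lem:slow}
Suppose that there is no breach. If $(a,r)\nest(a',q)$ is tight, then every twisted pair of the form $(a',q')$ satisfies $\ell(a',q')\ge\ell(a,r)-(2n+6)$.
\end{lemma}

\begin{proof}
We may assume that $\ell(a,r)>2n+6$. Take a nest $(a,r)=y_0\nest\dots\nest y_m$ of weight $\ell(a,r)$. Choose $j$ so that $y_1\nest\dots\nest y_j$ has weight $n+1$, and let $i$ be the least tight index greater than $j$. Then $\ell(y_{i+1})\ge\ell(a,r)-(n+4)$. By Lemma~\ref{lem:inside}, it suffices to prove that $a'\in T(y_{i+1})$.

Let $L$ be a path from $c_i$ to $d_j$, let $R$ be a path from $c_i$ to $d_{i+1}$, and let $S$ be a path from $a'$ to $r$. By Proposition~\ref{prop:sides}, $L$ is left of $\up c_j$ and $R$ is right of $\dn d_i$. As $r\in T(y_j)\subseteq T(y_i)$, the element $r$ lies strictly between $L$ and $R$.

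We claim that $S$ avoids $L$. Since $a\in T(y_1)$ and there is no breach, $a\not\le d_j$. We have $q\in\up a$ by tightness, so Proposition~\ref{prop:T}(iii) for $y_j$ shows that $L$ passes left of $q$. The path $S$ is lower than $q$. If it met $L$, then some path from $a'$ would pass left of $q$, contrary to Proposition~\ref{prop:sides}(ii).

Follow $S$ downwards from $r$, and stop at the first element $w$ of $R$, or at $w=a'$ if there is none. Until we stop, we stay between $L$ and $R$, which both start at $c_i$. So $L$ passes left of $w$, and $R$ passes weakly right of $w$. A path from $c_{i+1}$ to $d_i$ is left of $\up c_i\supseteq L$, so it also passes left of $w$. Hence $w\in T(y_{i+1})$. Either $w=a'$, or $w\le d_{i+1}$ and then $a'\in\dn w\subseteq T(y_{i+1})$ by Proposition~\ref{prop:T}(ii).
\end{proof}

\subsection{Strict alternating cycles}

The pairs of a cycle need not be twisted. For a right pair $(a,b)$, we therefore consider
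\[F(a,b)=\{(a,q):\ (a,q)\text{ is a twisted pair and }q\text{ is not higher than }b\}.\]

\begin{lemma}\label{lem:cycle}
Let $(a_1,b_1),\dots,(a_k,b_k)$ be a strict alternating cycle of right pairs of $I$, numbered so that $b_1$ is the highest of $b_1,\dots,b_k$. Then there are $j\in\{2,\dots,k\}$ and $y\in F(a_1,b_1)$ such that every $y'\in F(a_j,b_j)$ satisfies $y'\nest y$, and this relation is tight.
\end{lemma}

\begin{proof}
Put $b_{k+1}=b_1$, and let $W_t$ be a path from $a_t$ to $b_{t+1}$. For $2\le i\le k$, let $i^+$ be the least index in $\{i+1,\dots,k+1\}$ such that $b_{i^+}$ is higher than $b_i$. We first show that
\begin{equation}\label{eq:record}
W_{i^+-1}\text{ passes right of }b_i.
\end{equation}
Let $B$ be a path from $x_0$ to $b_i$. Let $i\le t<i^+$, and suppose that $B$ passes weakly left of $b_t$, as it does for $t=i$. By strictness, $B$ avoids $\up a_t$. Some path from $a_t$ passes right of $b_t$, so $B$ passes left of $a_t$, and $B$ is left of $W_t$. If $t+1<i^+$, then $B$ passes left of $b_{t+1}$, and we continue with $t+1$. In the end, $B$ is left of $W_{i^+-1}$. This path starts lower than $b_i$ and ends higher than $b_i$, which proves~\eqref{eq:record}.

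Let $j=2^+-1$ and $q=b_{j+1}$. We claim that $y=(a_1,q)$ is a right pair. It belongs to $\overline I$, as $a_1\not\le q$ by strictness and $q$ is higher than $a_1$. Let $E$ be a path from $a_1$ passing right of $b_{k+1}$. The sequence $2^+,(2^+)^+,\dots$ ends with $k+1$. Let $i\le k$ be one of its terms, and suppose that $E$ passes right of $b_{i^+}$. By strictness $E$ avoids $W_{i^+-1}$, so it is right of this path. As $b_i$ is higher than $a_1$, it follows from~\eqref{eq:record} that $E$ passes right of $b_i$. By backward induction, $E$ passes right of $q$, as claimed.

By~\eqref{eq:record}, the path $W_j\subseteq\dn q$ passes right of $b_2\in\up a_1$. So $b_2\in T(y)$, and $y\in F(a_1,b_1)$. For the same reason $W_j$ is not left of $\up a_1$, so $a_j$ is higher than $a_1$ by Proposition~\ref{prop:sides}(i). Also, $a_j$ is lower than $b_j$, which is not higher than $b_2$. By strictness $W_1$ avoids $\up a_j$, so $W_1$ is left of $W_j$. Therefore $W_1$ passes left of $a_j$, and $a_j\in T(y)$.

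Finally, let $(a_j,r)\in F(a_j,b_j)$. Then $r$ is not higher than $b_2$. Proposition~\ref{prop:pull} with $L=W_1$ shows that $\up a_1$ passes weakly left of $r$. Proposition~\ref{prop:sides}(ii) shows that $W_j$ passes right of $r$. Thus $r\in T(y)$ and $(a_j,r)\nest y$. This relation is tight because $a_j\le q$.
\end{proof}

\subsection{The covering}

\begin{proof}[Proof of Lemma~\ref{lem:grounded}]
By Lemma~\ref{lem:kelly}, we may assume that there is no breach.

The pairs $(a,b)\in I$ with $a$ higher than $b$ form a reversible set, since the height of $b$ strictly increases along their arcs. The pairs with all of $\up a$ lower than $b$ form another, since here it strictly decreases. For every other pair, $\up a$ meets the horizontal line through $b$, so it is a left pair or a right pair. By mirror symmetry, it suffices to cover the right pairs of $I$ by $2n+8$ reversible sets. The total is then $2+2(2n+8)=4n+18$.

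By Lemma~\ref{lem:cycle}, the right pairs $(a,b)\in I$ with $F(a,b)=\emptyset$ form a reversible set. Define the \emph{depth} of every other right pair as
\[\delta(a,b)=\min\{\ell(y):y\in F(a,b)\},\]
and color it by its depth modulo $2n+7$. Consider a strict alternating cycle of colored pairs, and take $j$ and $y$ from Lemma~\ref{lem:cycle}. Choose $y'\in F(a_j,b_j)$ with $\ell(y')=\delta(a_j,b_j)$. Since $y'\nest y$ is tight, we have $\ell(y')\ge\ell(y)+1\ge\delta(a_1,b_1)+1$. On the other hand, Lemma~\ref{lem:slow} gives $\delta(a_1,b_1)\ge\ell(y')-(2n+6)$. Therefore
\[1\le\delta(a_j,b_j)-\delta(a_1,b_1)\le2n+6,\]
and the cycle is not monochromatic. So each of the $2n+7$ color classes is reversible.

It remains to check the running time. Membership in $T(c,d)$ is decided by intersecting $\up c$ and $\dn d$ with one horizontal line. Two disjoint paths keep their order at all common heights, so to decide whether $(c,d)$ is twisted it suffices to try the lines through elements. Thus the order $\nest$ and its tight relations can be computed in polynomial time. Longest-path computations in this order give $\ell$ and the largest weight of a nest between any two twisted pairs, so they also find a breach if there is one. Given a breach, the proof of Lemma~\ref{lem:kelly} finds the subposet by choosing and intersecting paths.
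\end{proof}

\end{document}
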